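\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ur}{u_{\mathrm{rad}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Modified scattering to localized waves]{Modified scattering to localized waves for long-range Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hartree equations with a long-range interaction of either sign and an external potential. For Coulomb-type interactions in dimensions $d\ge6$, we prove that every finite-energy solution splits asymptotically into a Dollard-modified free wave and a localized part. The latter lives on at most $t^3$ balls of radius at most $t^{2/3+}$, whose total volume is smaller than $t^d$ by a power of $t$. No smallness, symmetry, spatial decay or spectral condition is assumed. A corresponding result holds for every slower power law in sufficiently high dimensions. In three dimensions we obtain the decomposition under a weak decay hypothesis away from finitely many curves.
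\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behavior of arbitrary finite-energy solutions to the Hartree equation
\begin{equation}\label{nls}
i\pt_tu+\Delta u=Vu,\qquad V=V_0+K*|u|^2,
\end{equation}
on $\R_t\times\R^d_x$ with $d\ge3$. The interaction $K$ is real and even, the external potential $V_0$ is real, and
\begin{equation}\label{K}
|\pt^\alpha K(x)|\le C_\alpha|x|^{-\gamma-|\alpha|},\qquad|\pt^\alpha V_0(x)|\le C_\alpha(1+|x|)^{-\gamma-|\alpha|}
\end{equation}
for all $\alpha$. We work in the long-range regime $0<\gamma\le1$. The model case is $K=\mu|x|^{-\gamma}$ with $\mu\in\R$. All $H^1$ solutions are global and bounded in $H^1$.

Murphy and Nakanishi \cite{MN}, extending Glassey's theorem \cite{Gl}, showed that in the model case no solution is asymptotic to a localized wave plus a nonzero free wave. The natural question is what solutions do instead. One expects that such a decomposition becomes true for every solution once the phase of the free wave is corrected. We prove this in high dimensions.

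To state the result for general $\gamma$, put
\begin{equation}\label{exp1}
\beta=\tfrac{2}{2+\gamma},\qquad\theta=\tfrac d2-1-\beta(\tfrac d2-\gamma),
\end{equation}
and, when $\theta>0$,
\begin{equation}\label{exp2}
A=\tfrac{d}{2\theta},\qquad\nu=\tfrac{d}{d-\gamma}\bigl(\gamma+(1-\gamma)A\bigr),\qquad\kappa=(d-2)(1-\beta)-\nu .
\end{equation}
For fixed $\gamma$, the number $\nu$ stays bounded as $d\to\infty$, so $\theta,\kappa>0$ for all large $d$. For $\gamma=1$ we have $\beta=\frac23$ and $\nu=\frac d{d-1}$, and $\kappa>0$ exactly when $d\ge6$.

\begin{theorem}\label{T1}
Let $\gamma=1$ and $d\ge6$, or more generally let $0<\gamma\le1$ and $\theta,\kappa>0$. Let $u$ be any $H^1$ solution to \eqref{nls}, and let $0<\eta<\kappa$. Then there are $W\in L^2(\R^d)$, a real phase $S(t,x)$ and sets $E(t)\subset\R^d$ such that, with $l(t)=1_{E(t)}u(t)$,
\begin{equation}\label{decomp}
u(t)=l(t)+(2it)^{-\frac d2}e^{iS(t,x)}W(\tfrac{x}{2t})+o(1)\quad\text{in }L^2(\R^d)\quad\text{as }t\to\infty .
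\end{equation}
For large $t$, the set $E(t)$ is a union of at most $t^{1+\frac32\nu+\eta}$ balls of radius at most $t^{\beta+\eta}$, and
\[
|E(t)|\le t^{d-\kappa+\eta}.
\]
If $\gamma>\frac12$, one may take the Dollard phase
\begin{equation}\label{dollard}
S(t,x)=\frac{|x|^2}{4t}-\int_1^tV\bigl(s,\tfrac{s}{t}x\bigr)\,ds .
\end{equation}
\end{theorem}

In the Coulomb case $\gamma=1$, for small $\eta$ there are at most $t^3$ balls in every dimension $d\ge6$, and $|E(t)|\le t^{\frac{2d}3+\frac{19}{10}}$. The scale $t^{2/3}$ is the one that bounds the size of clusters in the Newtonian $N$-body problem \cite{MS}. For $\gamma\le\frac12$, the phase solves a Hamilton--Jacobi equation with a smoothed version of $V$.

We note three immediate consequences. First, $(2t)^{d/2}|u(t,2ty)|\to|W(y)|$ in measure, so every solution has a radiation field. Second, $t^{d/2}l(t,t\,\cdot)\to0$ in $L^q$ for $1\le q<2$. This is the property of the localized part on which the argument of \cite{MN} rests. Third, $\|l(t)\|_2^2\to\|u(0)\|_2^2-\|W\|_2^2$. Hence either $u$ is asymptotically a pure modified free wave, or $\|u(t)\|_\infty\gtrsim t^{-(d-\kappa+\eta)/2}$ for all large $t$.

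Modified scattering for long-range Hartree equations has been studied extensively for weighted final states and for small weighted initial data; see for instance \cite{GO,HN,GV,Na,PX}. Solutions with a localized part include the solitary waves \cite{MV} and the multisolitons of \cite{KMR,Wu}. General decompositions of large solutions go back to Tao \cite{Tao1,Tao2}, whose non-radial theorem treats mass-supercritical nonlinearities in dimensions $d\ge5$. Jia \cite{Jia} proved scattering away from finitely many velocities for the $\dot H^{1/2}$-critical equation in the same dimensions. Hassell, Jia and Wu \cite{HJW} obtained a conditional result of this type for short-range equations in $d=3$. The theory of Liu, Soffer and Wu \cite{LS,SW} describes the non-radiative part when the interaction is localized in space, for example by radial symmetry. That part can spread \cite{So}, so in a general theorem one should not expect it to have bounded size.

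In these works the nonlinear potential is short-range, and it is strong only near the origin or near boundedly many points. Neither is true for \eqref{nls}. When $K=-|x|^{-\gamma}$ there are solitary waves of arbitrarily small mass, so the conservation laws do not bound the number of concentration points. To our knowledge, Theorem~\ref{T1} is the first decomposition into radiation and a spatially concentrated part that holds for all finite-energy solutions of a non-integrable focusing long-range Schr\"odinger equation, without symmetry.

Theorem~\ref{T1} falls short of soliton resolution, since it does not describe the dynamics inside $E(t)$. It also leaves open the dimensions $d\le5$, and the proof does not apply to power-type nonlinearities. The lower bound on $d$ comes from the last step of the proof, a count of the places where mass concentrates. When these places are known to be few, the method works for the three-dimensional Schr\"odinger--Newton and Schr\"odinger--Poisson equations.

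\begin{theorem}\label{T2}
Let $d=3$ and $\gamma=1$, and let $u$ be an $H^1$ solution to \eqref{nls}. Suppose that there are globally Lipschitz curves $c_1,\dots,c_N$ and $\sigma>\frac43$ such that, for large $t$,
\[
|u(t,x)|\le Ct^{-\sigma}\quad\text{for }x\notin\Omega(t):=\bigcup_{k=1}^NB\bigl(c_k(t),Ct^{2/3}\bigr).
\]
Then \eqref{decomp} holds for some $W\in L^2(\R^3)$, with the phase \eqref{dollard} and $l(t)=1_{\Omega(t)}u(t)$.
\end{theorem}

The assumed decay may be slower than the linear rate $t^{-3/2}$. Nothing is assumed inside $\Omega(t)$, and the curves need not have limiting velocities.

Several ingredients of the proof are borrowed. The use of both time directions descends from Enss \cite{En} and from Tao's double Duhamel argument \cite{Tao2}; see also \cite{HJW}. Defining the radiation as a weak limit is standard in the works cited above. The comparison dynamics in position space is that of linear long-range scattering theory \cite{Ya,DG}. What we add is a splitting of the potential according to the mass of $u$ at all scales, together with a count of the classical trajectories that meet concentrated mass in both the past and the future.

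Section~\ref{S:pre} contains estimates for local mass and for linear flows with slowly varying potentials. Theorem~\ref{T1} is proved in Section~\ref{S:T1}, and Theorem~\ref{T2} in Section~\ref{S:T2}.

\section{Preliminaries}\label{S:pre}

Fix a solution $u$ and a small $\eps>0$, and set
\[
R(t)=t^{\frac12+\eps}.
\]
Implicit constants, and small positive constants $c$, may depend on the equation, on $u$ and on $\eps$, but never on time parameters. Exponents written $O(\eps)$ have constants depending only on $d$ and $\gamma$. The $L^2$ inner product is $\LR{\cdot,\cdot}$. We fix $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac12)$.

\subsection{Local mass}
Conservation of mass and energy bounds $u$ in $H^1$ (see \cite{Ca}). By Hardy's inequality,
\begin{equation}\label{hardy}
\bigl\|(|x|^{-2}+|x|^{-\gamma})*|u(t)|^2\bigr\|_\infty\lesssim1 .
\end{equation}
Thus $V$ is bounded. We write $U(t,s)$ for the unitary propagator of the linear equation with potential $V$, so that $u(t)=U(t,s)u(s)$. For a bounded Lipschitz function $\zeta(x)\ge0$, the continuity equation gives
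\begin{equation}\label{flux}
\Bigl|\frac{d}{dt}\|\zeta u\|_2\Bigr|\le2\bigl\||\nabla\zeta|\,\nabla u\bigr\|_2 .
\end{equation}

\begin{lemma}\label{L:count}
Tile $\R^d$ by cubes $P$ of side $\ell$, and let $I$ be a time interval of length at most $\ell$. Then for fixed $C\ge1$,
\[
\sum_P\ \sup_{t\in I}\int_{CP}|u(t,x)|^2\,dx\lesssim1 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{flux} with a cutoff equal to $1$ on $CP$ and supported in $2CP$. For fixed $s\in I$, Cauchy--Schwarz bounds the supremum by a constant times
$\|u(s)\|_{L^2(2CP)}^2+\ell^{-1}\int_I\|\nabla u\|^2_{L^2(2CP)}\,dt$. Now sum over $P$.
\end{proof}

\subsection{Symbols}
A real function $a(x,\xi)$ is a \emph{$\tau$-symbol} if
\[
|\pt_x^\alpha\pt_\xi^{\alpha'}a|\lesssim_{\alpha,\alpha'}R(\tau)^{-|\alpha|}\bigl(\tau/R(\tau)\bigr)^{|\alpha'|}.
\]
Let $\Op(a)$ be its Weyl quantization. After rescaling $x$ by $R(\tau)$ and $\xi$ by $R(\tau)/\tau$, this is the standard semiclassical calculus with parameter $h=\tau/R(\tau)^2=\tau^{-2\eps}$. We use the following operator norm bounds on $L^2$ \cite[Chapter~4]{Zw}.
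\begin{itemize}
\item[(S1)] $\|\Op(a)\|\lesssim1$ and $\|\Op(a)\Op(b)-\Op(ab)\|\lesssim h$.
\item[(S2)] If $a$ and $b$ have disjoint supports, then $\|\Op(a)\Op(b)\|\lesssim_Nh^N$ for all $N$. In particular, $\Op(a)f$ has $L^2$ norm $O(h^N\|f\|_2)$ outside the $R(\tau)$-neighborhood of the $x$-projection of $\supp a$.
\item[(S3)] If $0\le a\le1$, then $\|\Op(a)\|\le1+Ch$, by the sharp G\aa rding inequality.
\end{itemize}

\subsection{Slowly varying potentials}
For the rest of this section, $V_1(t,x)$ is real, bounded, measurable in $t\ge2$ and smooth in $x$, with
\begin{equation}\label{V1}
|\nabla V_1|\lesssim t^{\beta-2},\qquad|\pt_x^\alpha V_1|\lesssim_\alpha t^{-2-\eps/2}R(t)^{2-|\alpha|}\quad(|\alpha|\ge2).
\end{equation}
Let $U_1(t,s)$ be the corresponding unitary propagator. Fix $T_*$ so large that
\begin{equation}\label{small}
\int_{T_*}^\infty2t\,\|\nabla^2V_1(t)\|_\infty\,dt\le\tfrac14 .
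\end{equation}
All times below are at least $T_*$. A \emph{trajectory} is a solution of $\ddot x=-2\nabla V_1(t,x)$ on $[T_*,\infty)$. As $\beta<1$, its velocity varies by $O(1)$ in total.

\begin{lemma}\label{L:traj}
Let $Z$ be the difference of two trajectories and let $s\le\tau\le t$. Then
\begin{gather}
|Z(s)|+\tfrac\tau t|Z(t)|\lesssim|Z(\tau)|+\tau|\dot Z(\tau)|,\label{Z1}\\
|Z(\tau)|\lesssim|Z(s)|+\tfrac\tau t|Z(t)|,\label{Z2}\\
\tfrac\tau t|Z(t)|\lesssim|Z(s)|+|Z(\tau)|\quad\text{if }s\le\tau/2.\label{Z3}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\ddot Z|\le2\|\nabla^2V_1\|_\infty|Z|$. For \eqref{Z1}, use Taylor's formula at $\tau$ to estimate $\sup_{[s,\tau]}|Z|$ and $\sup_{\sigma\in[\tau,t]}|Z(\sigma)|/\sigma$, and absorb the integral remainders by \eqref{small}.

For \eqref{Z2}, put $\omega(\sigma)=|Z(s)|+\frac\sigma t|Z(t)|$. This dominates the affine interpolant of $Z$ on $[s,t]$. The Dirichlet Green function of $[s,t]$ is at most $\min(\sigma,\sigma')$, and $\min(\sigma,\sigma')\omega(\sigma')\le\sigma'\omega(\sigma)$. So \eqref{small} gives $|Z|\le2\omega$.

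If $s\le\tau/2$, then \eqref{Z2} bounds $|Z|$ on $[\tau/2,\tau]$ by $C(|Z(s)|+|Z(\tau)|)$. Taylor's formula gives the same bound for $\tau|\dot Z(\tau)|$, and \eqref{Z3} follows from \eqref{Z1}.
\end{proof}

At each time $t$ we identify a trajectory with the point $(x(t),\frac12\dot x(t))$ of phase space. A function $a$ on the set of trajectories thus defines a function $a(t)$ of $(x,\xi)$, transported by the Hamiltonian flow of $|\xi|^2+V_1$. The \emph{$\tau$-neighborhood} of a set $G$ of trajectories consists of those whose difference $Z$ from some member of $G$ obeys
\[
|Z(\tau)|+\tau|\dot Z(\tau)|\le R(\tau).
\]
Mollifying an indicator function gives a function $0\le a\le1$ that equals $1$ near the closure of $G$, is supported in the $\tau$-neighborhood of $G$, and for which $a(\tau)$ is a $\tau$-symbol, uniformly in $G$. We call it a \emph{$\tau$-cutoff} for $G$.

\begin{lemma}\label{L:egorov}
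Suppose that $a(\tau)$ is a $\tau$-symbol and $\|f\|_2\le1$. Let $I=[\tau/2,2\tau]$ and $\frac1b=\frac12-\frac\gamma d$. Then $a(t)$ is a $\tau$-symbol for $t\in I$, and $w(t)=\Op(a(t))U_1(t,\tau)f$ satisfies
\[
\|(i\pt_t+\Delta-V_1)w\|_{L^1_tL^2_x(I)}\lesssim h^2,\qquad\|w\|_{L_t^{2/\gamma}L_x^b(I)}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Rescale $t$ by $\tau$ and $x$ by $R=R(\tau)$. The operator becomes a multiple of $ih\pt_t+h^2\Delta-\mathcal V$, where $\mathcal V=\tau^2R^{-2}V_1(\tau t,Rx)$ has uniformly bounded derivatives of each order $\ge2$. The classical flow then has bounded derivatives of each order $\ge1$, which gives the first claim.

The second is the usual proof of Egorov's theorem. The commutator with $h^2\Delta$ is given exactly by the Poisson bracket. The kernel of the commutator with $\mathcal V$ contains the factor
\[
\mathcal V(x)-\mathcal V(y)=\nabla\mathcal V(\tfrac{x+y}2)\cdot(x-y)+\sum_{|\alpha|=3}c_\alpha(x,y)(x-y)^\alpha,
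\]
where the $c_\alpha$ and all their derivatives are bounded. The first term gives the Poisson bracket. The others give operators of norm $O(h^3)$, by integration by parts in $\xi$ and the Calder\'on--Vaillancourt theorem. The brackets cancel $\pt_ta$, leaving the stated error.

For the last bound we use Fujiwara's theorem \cite{Fu}: for a real potential, measurable in time, whose spatial derivatives of each order $\ge2$ are bounded, the kernel of the propagator is $O(|t-s|^{-d/2})$ for small $|t-s|$. The constants depend only on those bounds, since the affine part of the potential is removed by passing to a frame moving along a trajectory. This applies uniformly to $\tau V_1(\tau t,\tau^{1/2}x)$. By \cite{KT}, $U_1$ satisfies the Strichartz estimates on $I$, including the endpoint, uniformly in $\tau$. The pair $(2/\gamma,b)$ is admissible, so Duhamel's formula finishes the proof.
\end{proof}

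We next construct the modified free waves. Let $X(t,v)=2tY(t,v)$ be the trajectory with $X(T_*)=2T_*v$ and $\dot X(T_*)=2v$. Then
\begin{equation}\label{Y}
Y=v-\int_{T_*}^t(1-\tfrac st)\nabla V_1(s,X(s,v))\,ds,\qquad t\dot Y=-\frac1t\int_{T_*}^ts\,\nabla V_1(s,X(s,v))\,ds .
\end{equation}
By \eqref{V1} and \eqref{small}, $|Y-v|+|t\dot Y|\lesssim1$ and $|\pt_vY-I|\le\frac13$. So $Y(t,\cdot)$ is a diffeomorphism, and $Y$ and $\pt_vY$ converge uniformly as $t\to\infty$. The method of characteristics gives a solution of
\[
\pt_tS+|\nabla S|^2+V_1=0,\qquad S(T_*,x)=\tfrac{|x|^2}{4T_*},
\]
with $\nabla S(t,X)=\frac12\dot X=Y+t\dot Y$. Define unitary operators $\T(t)$ on $L^2$ by
\[
(\T(t)g)(X(t,v))=e^{iS(t,X(t,v))}\,|\det\pt_vX(t,v)|^{-1/2}g(v).
\]
The convergence of $Y$ and $\pt_vY$ shows that for each $g\in L^2$ there is $W\in L^2$ with
\begin{equation}\label{TW}
\T(t)g=(2it)^{-d/2}e^{iS}W(\tfrac x{2t})+o(1)\quad\text{in }L^2 .
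\end{equation}

\begin{lemma}\label{L:wkb}
For Schwartz functions $g$ and $w$, and for $2\le q\le\infty$ and $t\ge T$,
\begin{gather}
\|\T(t)g\|_q\lesssim t^{-\frac d2+\frac dq}\|g\|_q,\label{W1}\\
\|(i\pt_t+\Delta-V_1)\T(t)g\|_2\lesssim t^{-2}\|\nabla^2g\|_2+t^{-1-2\eps}\|g\|_2,\label{W2}\\
\|\nabla\T(t)^{-1}U_1(t,T)w\|_2\lesssim T\|w\|_{H^1}+\|xw\|_2+t^{\frac12-\eps}\|w\|_2.\label{W3}
\end{gather}
\end{lemma}

\begin{proof}
Estimate \eqref{W1} is a change of variables. Put $\lambda(t)=t/R(t)=t^{\frac12-\eps}$. For $k\ge1$, the $k$-th derivatives of $y\mapsto\nabla V_1(s,2sy)$ are $O(s^{-1-\eps/2}\lambda(s)^{k-1})$. Differentiating \eqref{Y}, we obtain by induction
\[
|\pt_v^kY|\lesssim\lambda^{k-1},\qquad|\pt_v^k(t\dot Y)|\lesssim t^{-\eps/2}\lambda^{k-1}\qquad(k\ge1).
\]
Consequently
\[
|\nabla S-\tfrac x{2t}|\lesssim1,\qquad|\nabla^2S-\tfrac1{2t}I|\lesssim t^{-1-\eps/2},\qquad|\nabla^3S|\lesssim t^{-2}\lambda .
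\]
For any function $\phi$,
\[
(i\pt_t+\Delta-V_1)(e^{iS}\phi)=e^{iS}\bigl[i(\pt_t+2\nabla S\cdot\nabla+\Delta S)\phi+\Delta\phi\bigr].
\]
If $\phi=e^{-iS}\T(t)g$, the transport term vanishes, and the chain rule gives
\[
\|\Delta\phi\|_2\lesssim t^{-2}\bigl(\|\nabla^2g\|_2+\lambda\|\nabla g\|_2+\lambda^2\|g\|_2\bigr).
\]
Interpolation yields \eqref{W2}. If $\phi=e^{-iS}U_1(t,T)w$, the whole bracket vanishes. Differentiating it in $x$ and pairing with $\nabla\phi$, we get
\[
\tfrac d{dt}\|\nabla\phi\|_2\le(-t^{-1}+Ct^{-1-\eps/2})\|\nabla\phi\|_2+Ct^{-2}\lambda\|w\|_2 .
\]
Hence $t\|\nabla\phi(t)\|_2\lesssim T\|\nabla\phi(T)\|_2+\lambda(t)\|w\|_2$. The left side of \eqref{W3} is at most a constant times $t\|\nabla\phi(t)\|_2+\lambda\|w\|_2$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S:T1}

We split $V$ into a slowly varying part, a negligible part, and a part supported near cubes that carry substantial mass. Consider the component of $u(T)$ moving along a given trajectory. If the trajectory meets none of these cubes in the future, that component belongs to the radiation. If it met none in the past and did not come from near the origin, that component is negligible. The rest of the solution therefore lies on trajectories joining two such cubes. There are few cubes, and each pair nearly determines the position at time $T$.

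In Sections~\ref{SS:pot}--\ref{SS:avoid} we assume only $d\ge3$ and $\theta>0$. Note that then $A>\frac1{1-\beta}\ge3$.

\subsection{Analysis of the potential}\label{SS:pot}
Let $r_0=r_0(t)$ be the power of two in $(R(t)/2,R(t)]$. Write $K=\sum_{r\ge r_0}K_r$, where $r$ runs over powers of two and
\[
K_{r_0}=\chi(x/r_0)K,\qquad K_r=\bigl(\chi(x/r)-\chi(2x/r)\bigr)K\quad(r>r_0).
\]
For a dyadic cube $Q$ of side $r\ge r_0$, put
\[
m_Q(t)=\int_Q|u(t,x)|^2\,dx,\qquad V_Q=K_r*(1_Q|u|^2).
\]
Then $V_Q$ is supported in $3Q$, and $K*|u|^2=\sum_QV_Q$. Let $\mathcal D(t)$ consist of all dyadic cubes of side $r_0$, together with those of side $r>r_0$ for which
\begin{equation}\label{dense}
m_Q(t)\ge r^{2+\gamma}t^{-2-\eps}.
\end{equation}
All of these have side $r\lesssim t^{\beta+\eps}$. Define
\[
V_2=\chi(x/t^{\beta+\eps})V_0+\sum_{Q\in\mathcal D(t)}V_Q,\qquad V_1=V-V_2 .
\]
The cubes of side $r>r_0$ outside $\mathcal D(t)$ contribute at most
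$Cr^{-\gamma-|\alpha|}\min(1,r^{2+\gamma}t^{-2-\eps})$ to $|\pt^\alpha V_1|$. Summing in $r$ and using \eqref{K} for $V_0$, we see that $V_1$ satisfies \eqref{V1}. We apply Section~\ref{S:pre} with this potential. Since $\|K_r\|_2\lesssim r^{d/2-\gamma}$, we also have
\begin{equation}\label{V2}
t^{-d/2}\|V_2(t)\|_2\lesssim t^{-1-\theta+d\eps/2},
\end{equation}
which is integrable for small $\eps$.

Now fix a large time $T$ and set
\[
\Lambda=T^\eps,\qquad J=T^{1+2\eps},\qquad t_0=T^{1/2},\qquad t_1=T^{2+6\eps},\qquad t_2=T^{A+C_*\eps}.
\]
As $A\theta=d/2$, we can choose $C_*=C_*(d,\gamma)$ so that, for small $\eps$,
\begin{equation}\label{tail}
\int_{t_2}^\infty(J/t)^{d/2}\|V_2(t)\|_2\,dt\to0\quad\text{as }T\to\infty .
\end{equation}
For $t_0\le t\le t_2$, define $\m(t)$ by
\begin{equation}\label{m}
\m(t)^{1-\gamma/d}=t^{-1+\gamma-\eps}\min(t,t_1)^{-\gamma/2}.
\end{equation}
Call $Q\in\mathcal D(t)$ \emph{heavy} if $m_Q(t)\ge\m(t)$, and \emph{light} otherwise. We also count the central cube $[-t^{\beta+\eps},t^{\beta+\eps}]^d$ as heavy. Let $H(t)$ be the union of $3Q$ over all heavy cubes. We claim that
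\begin{equation}\label{light}
|V_2|\lesssim1_{H(t)}+t^{-2}+V_3,\qquad\|V_3(t)\|_{d/\gamma}\lesssim\m(t)^{1-\gamma/d}\log t .
\end{equation}
The heavy cubes and $V_0$ give the first term, by \eqref{hardy}. The part of the kernel in $|x|\le t^{-2}$ gives the second, again by \eqref{hardy}. For the rest, let $k_r=|K_r|1_{|x|>t^{-2}}$, and let $\rho_r$ be $|u|^2$ restricted to the light cubes of side $r$. Every ball of radius $r$ has $\rho_r$-mass $O(\m)$. With $q=d/\gamma$, H\"older's inequality gives
\[
(k_r*\rho_r)^q\lesssim\m^{q-1}\,k_r^q*\rho_r .
\]
Now $\|k_r\|_q\lesssim1$ for $r>r_0$, and $\|k_{r_0}\|_q\lesssim\log t$. Integrating in $x$ and summing over the $O(\log t)$ scales proves \eqref{light}.

\subsection{Analysis of the radiation}\label{SS:rad}
For $g\in C_c^\infty$, \eqref{W2} gives
\begin{equation}\label{cook}
\bigl|\pt_t\LR{u(t),\T(t)g}\bigr|\lesssim t^{-2}\|\nabla^2g\|_2+t^{-1-2\eps}\|g\|_2+\|V_2\T(t)g\|_2 .
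\end{equation}
This is integrable by \eqref{W1} and \eqref{V2}. Hence $\T(t)^{-1}u(t)$ has a weak limit $g_+$ in $L^2$. We put
\[
\ur(t)=\T(t)g_+,\qquad z(t)=u(t)-\ur(t).
\]
By \eqref{TW}, $\ur$ has the form required in \eqref{decomp}. In particular,
\begin{equation}\label{thin}
\|\ur(t)\|_{L^2(F_t)}\to0\quad\text{whenever}\quad|F_t|=o(t^d).
\end{equation}
Approximating $g_+$ by functions in $C_c^\infty$ and using \eqref{W2}, we get
\begin{equation}\label{radU1}
\sup_{s,t\ge\tau}\|U_1(t,s)\ur(s)-\ur(t)\|_2\to0\quad\text{as }\tau\to\infty .
\end{equation}
For $g\in C_c^\infty$, the function $\T(t)g$ is bounded in $H^1$ and supported in $|x|\le Ct$. Together with \eqref{flux} and the $H^1$ bound for $u$, this gives
\begin{equation}\label{tight}
\sup_{t\ge T_*}\Bigl(\|z(t)\|_{L^2(|x|\ge Nt)}+\|\hat z(t)\|_{L^2(|\xi|\ge N)}\Bigr)\to0\quad\text{as }N\to\infty .
\end{equation}

We now identify the phase when $\gamma>\frac12$. We have
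$|\nabla V_1|\lesssim(R+|x|)^{-1-\gamma}*(|u|^2+\delta_0)$. So for each ball $B$,
\[
\|\nabla V_1(s,X(s,\cdot))\|_{L^2(B)}\lesssim_B\bigl(s^{-1-\gamma}+(R(s)/s)^{d/2}R(s)^{-1-\gamma}\bigr)\log s\lesssim s^{-\frac32-c}.
\]
By \eqref{Y}, $\|t\dot Y\|_{L^2(B)}^2$ is integrable in $t$. The Hamilton--Jacobi equation gives
\[
\pt_t\Bigl[S(t,2ty)-t|y|^2+\int_1^tV(s,2sy)\,ds\Bigr]=V_2(t,2ty)-|t\dot Y(t,v)|^2,
\]
where $y$ is fixed and $v$ is determined by $Y(t,v)=y$. By \eqref{V2} and the preceding bound, the bracket converges for almost every $y$. Absorbing its limit into $W$, we may replace $S$ by \eqref{dollard} in \eqref{TW}.

\subsection{Analysis of waves that avoid the heavy cubes}\label{SS:avoid}
Put
\[
L(t)=R(T)\max(1,t/T).
\]
Below, $o(1)$ refers to $T\to\infty$ and is uniform over $\|f\|_2\le1$.

\begin{lemma}\label{L:chain}
There is $C_0$ with the following property. Let $t_*\in\{t_0,t_1\}$ and let $a(T)$ be a $T$-symbol. Suppose that every trajectory $x\in\supp a$ satisfies
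\[
\dist(x(t),H(t))\ge C_0L(t)\quad\text{for all $t$ between $T$ and $t_*$}.
\]
Let $w=\Op(a(T))f$ with $\|f\|_2\le1$. Then $U(t_*,T)w=U_1(t_*,T)w+o(1)$ in $L^2$. Moreover, this function has $L^2$ norm $o(1)$ outside
\[
\Omega_*=\bigcup_{x\in\supp a}B\bigl(x(t_*),C_0L(t_*)\bigr).
\]
\end{lemma}

\begin{proof}
Go from $\tau_0=T$ to $\tau_n=t_*$ by successive doubling or halving, the last step possibly being shorter. Let $G_0=\supp a$. Inductively, let $G_{j+1}$ be the $\tau_j$-neighborhood of $G_j$, and let $a_j$ be a $\tau_j$-cutoff for $G_j$.

Each $y\in G_{j+1}$ stays close to some $x\in G_0$. Indeed, \eqref{Z1} gives
\[
|y(t)-x(t)|\lesssim\sum_{i\le j}\frac{t}{\tau_i}R(\tau_i)\lesssim L(t)\quad\text{for }t\ge\tau_j,\quad\text{if }t_*=t_1,
\]
and
\[
|y(t)-x(t)|\lesssim\sum_{i\le j}R(\tau_i)\lesssim L(t)\quad\text{for }t\le\tau_j,\quad\text{if }t_*=t_0.
\]
In both cases $R(\tau_j)\le L(t)$. So if $C_0$ is large, all trajectories in $\supp a_j$ stay at distance more than $R(\tau_j)$ from $H(t)$ for $t$ between $\tau_j$ and $\tau_{j+1}$.

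Put $w_j=U_1(\tau_j,T)w$ and $\psi(t)=\Op(a_j(t))U_1(t,\tau_j)w_j$. By (S2), $\|\psi(t)\|_{L^2(H(t))}\lesssim\tau_j^{-2}$ between $\tau_j$ and $\tau_{j+1}$. By \eqref{m}, \eqref{light} and Lemma~\ref{L:egorov}, on the same interval,
\[
\|V_2\psi\|_{L^1_tL^2_x}\lesssim\tau_j^{-1}+\tau_j^{1-\gamma/2}\|V_3\|_{L^\infty_tL_x^{d/\gamma}}\|\psi\|_{L_t^{2/\gamma}L_x^b}\lesssim\tau_j^{-c}.
\]
Thus $\psi$ solves the linear equations with potentials $V_1$ and $V$, each up to an error $O(\tau_j^{-c})$ in $L^1_tL^2_x$. Let $e_j=\|(1-\Op(a_j(\tau_j)))w_j\|_2$. By unitarity,
\begin{equation}\label{step}
\max\bigl\{\|w_{j+1}-\psi(\tau_{j+1})\|_2,\ \|U(\tau_{j+1},\tau_j)w_j-\psi(\tau_{j+1})\|_2\bigr\}\le e_j+C\tau_j^{-c}.
\end{equation}
Since $1-a_{j+1}$ and $a_j$ have disjoint supports, (S2) and (S3) give
\[
e_{j+1}\le(1+C\tau_j^{-c})e_j+C\tau_j^{-c},\qquad e_0\lesssim T^{-c}.
\]
The $\tau_j$ form a geometric sequence, apart from the last one, and are at least $T^{1/2}$. Hence $e_j\lesssim T^{-c/2}$ for all $j\le n$. Summing \eqref{step} over the $O(\log T)$ steps proves the first claim. The second follows from $e_n=o(1)$ and (S2), for $C_0$ large.
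\end{proof}

\begin{lemma}\label{L:free}
There is $C_1$ with the following property. Let $a(T)$ be a $T$-symbol supported in $\{|x|\le\Lambda T,\ |\xi|\le\Lambda\}$, and let $I$ be either $[t_0,T]$ or $[T,t_2]$. Suppose that every trajectory $x\in\supp a$ satisfies
\[
\dist(x(t),H(t))\ge C_1L(t)\quad\text{for all }t\in I.
\]
Then $\|\Op(a(T))z(T)\|_2=o(1)$.
\end{lemma}

\begin{proof}
By duality, it suffices to show $\LR{z(T),w}=o(1)$ for $w=\Op(a(T))f$ with $\|f\|_2\le1$. We take $C_1\ge C_0+1$.

\emph{The past.} Let $I=[t_0,T]$. By Lemma~\ref{L:chain} and \eqref{radU1},
\[
\LR{z(T),w}=\LR{z(t_0),1_{\Omega_*}U_1(t_0,T)w}+o(1).
\]
Since $0\in H(t_0)$, the set $\Omega_*$ lies in $|x|\ge R(T)=T^\eps t_0$. The claim follows from \eqref{tight}.

\emph{The future.} Let $I=[T,t_2]$, and put $g=\T(t_1)^{-1}U_1(t_1,T)w$. By Lemma~\ref{L:chain} and \eqref{radU1},
\begin{equation}\label{pair}
\LR{z(T),w}=\LR{u(t_1),\T(t_1)g}-\LR{g_+,g}+o(1).
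\end{equation}
Moreover, $g$ has norm $o(1)$ outside $\Gamma=\{v:X(t_1,v)\in\Omega_*\}$.

The support condition on $a(T)$ and (S1) give $T\|w\|_{H^1}+\|xw\|_2\lesssim\Lambda T$. Also $t_1^{1/2-\eps}\le\Lambda T$. So \eqref{W3} yields $\|\nabla g\|_2\lesssim\Lambda T=J/\Lambda$. Let $\tilde g$ be the convolution of $1_\Gamma g$ with a standard mollifier supported in $B(0,1/J)$. Then
\begin{equation}\label{gt}
\|\tilde g-g\|_2=o(1),\qquad\|\nabla^2\tilde g\|_2\lesssim J^2,\qquad\|\tilde g\|_q\lesssim J^{\frac d2-\frac dq}\quad(2\le q\le\infty).
\end{equation}

We claim that $\T(t)\tilde g$ vanishes on $H(t)$ for $t_1\le t\le t_2$. Let $v\in\supp\tilde g$. As $t_1/J\le L(t_1)$, there is $x\in\supp a$ with $|X(t_1,v)-x(t_1)|\lesssim L(t_1)$. In particular $|v|\lesssim\Lambda$, so that
\[
|X(T,v)-x(T)|\lesssim\Lambda T\le L(t_1).
\]
By \eqref{Z3}, $|X(t,v)-x(t)|\lesssim L(t)$ for $t\ge t_1$. The constant does not depend on $C_1$, so the claim holds if $C_1$ is large.

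Now \eqref{light}, \eqref{W1}, \eqref{gt} and $J\le t_1^{1/2}$ give
\[
\|V_2\T(t)\tilde g\|_2\lesssim t^{-2}+\m(t)^{1-\gamma/d}(J/t)^\gamma\log t\lesssim t^{-1-\eps}\log t\qquad(t_1\le t\le t_2).
\]
Integrate \eqref{cook} for $\tilde g$ over $[t_1,\infty)$, using \eqref{tail} for $t\ge t_2$. Since $J^2/t_1=T^{-2\eps}$, we find
\[
\LR{u(t_1),\T(t_1)\tilde g}-\LR{g_+,\tilde g}=o(1).
\]
With \eqref{pair} and \eqref{gt}, this completes the proof.
\end{proof}

Fix a constant $C_2$ that is large compared with $C_1$. A trajectory \emph{meets} $H$ at time $t$ if $\dist(x(t),H(t))\le C_2L(t)$. Let $\Sigma(T)$ be the set of positions $x(T)$ of the trajectories with $|\dot x(T)|\le2\Lambda$ that meet $H$ at some time in $[t_0,T]$ and also at some time in $[T,t_2]$.

\begin{proposition}\label{P:secant}
The $L^2$ norm of $z(T)$ outside the $R(T)$-neighborhood of $\Sigma(T)$ tends to zero as $T\to\infty$.
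\end{proposition}

\begin{proof}
Let $b_-$ and $b_+$ be $T$-cutoffs for the sets of trajectories that violate the distance condition of Lemma~\ref{L:free} on $[t_0,T]$ and on $[T,t_2]$, respectively. By \eqref{Z1}, the trajectories in their supports meet $H$ in the respective intervals. Let $k=\chi(x/(\Lambda T))\chi(\xi/\Lambda)$. By (S1) and \eqref{tight}, $z(T)=\Op(k)z(T)+o(1)$. At time $T$, write
\[
k=k(1-b_+)+kb_+(1-b_-)+kb_+b_- .
\]
Lemma~\ref{L:free} applies to the first two symbols. The support of the third projects into $\Sigma(T)$, so (S2) gives the result.
\end{proof}

\subsection{Analysis of the localized part}\label{SS:count}
It remains to cover $\Sigma(T)$. We write $F\lessapprox G$ for $F\lesssim T^{O(\eps)}G$.

For $R(T)\le\ell\le T$, divide $[t_0,t_2]\times\R^d$ into \emph{$\ell$-cells} as follows. Cut $[t_0,T]$ into intervals of length $\ell$, and cut $[T,t_2]$ into intervals $[t',(1+\ell/T)t']$. In each case the last interval may be shorter. Over the interval with left endpoint $t'$, tile space by cubes of side $\ell\max(1,t'/T)$. There are $\lessapprox T/\ell$ time intervals.

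Suppose that a trajectory with speed $O(\Lambda)$ comes within $O(\ell\max(1,t/T))$ of a cell, at a time $t$ in the interval of that cell. Then $x(t')$ lies within $O(\Lambda\ell\max(1,t'/T))$ of the center of the cube. By \eqref{Z2},
\begin{equation}\label{pin}
\parbox{0.82\textwidth}{the trajectories that pass in this way near a given cell before time $T$ and a given cell after time $T$ have their positions $x(T)$ in one ball of radius $O(\Lambda\ell)$.}
\end{equation}

Define the \emph{apparent size} of a heavy cube of side $r$ at time $t$ to be $r\min(1,T/t)$. It is always $O(T^{\beta+\eps})$. By Lemma~\ref{L:count}, for $m\lesssim1$ the heavy cubes with apparent size at most $\ell$ and mass at least $m$ meet
\begin{equation}\label{cells}
\lessapprox m^{-1}\,T/\ell
\end{equation}
of the $\ell$-cells. While the central cube has apparent size at most $\ell$, it meets $O(1)$ cells per time interval. In what follows we may therefore treat it as having mass $1$.

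We need three lower bounds on the masses. Since $A\ge2$, we have $\nu\ge\frac{d}{d-\gamma}(2-\gamma)$. Thus \eqref{m} gives
\begin{equation}\label{mass1}
\m(t)^{-1}\lessapprox T^{\nu/2}\quad(t\le T),\qquad\m(t)^{-1}\lessapprox T^\nu\quad(t\le t_2).
\end{equation}
Next, a cube $Q\in\mathcal D(t)$ whose apparent size exceeds $R(T)$ has side $r>R(t)$, so it satisfies \eqref{dense}. If its apparent size is comparable to $\ell$, then, since $\eps<\gamma$,
\begin{equation}\label{mass2}
m_Q(t)^{-1}\lessapprox T^2\ell^{-2-\gamma}.
\end{equation}
With our convention, this also holds for the central cube.

Each point of $\Sigma(T)$ comes from a trajectory and two heavy cubes, one at a time in $[t_0,T]$ and one at a time in $[T,t_2]$. Let $\ell$ be the least number $2^jR(T)$, $j\ge0$, that bounds both apparent sizes. By \eqref{pin}--\eqref{mass2}, the points with a given $\ell$ are covered, together with their $R(T)$-neighborhoods, by $N_\ell$ balls of radius $O(\Lambda\ell)$, where
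\[
N_\ell\lessapprox\begin{cases}T^{1+\frac32\nu},&\ell=R(T),\\[2pt]T^{\nu+4}\ell^{-4-\gamma},&R(T)<\ell\lesssim T^{\beta+\eps}.\end{cases}
\]
Let $E(T)$ be the union of all these balls. Their radii are $\lessapprox T^\beta$. As $\nu\ge2-\gamma$, the second bound for $N_\ell$ is at most the first, so there are $\lessapprox T^{1+\frac32\nu}$ balls.

The resulting bound for $N_\ell\ell^d$ is largest at one end of the range of $\ell$. Using $(2+\gamma)\beta=2$, we obtain
\[
|E(T)|\lessapprox T^{1+\frac32\nu+\frac d2}+T^{\nu+2+(d-2)\beta}.
\]
The second exponent equals $d-\kappa$. Because $1-\beta\le\frac13$, the first is at most $d-\frac32\kappa$. If $\kappa>0$ and $\eps$ is small in terms of $\eta$, then $E(T)$ has all the properties stated in the theorem.

Finally, by Proposition~\ref{P:secant} and \eqref{thin},
\[
u-1_Eu-\ur=1_{E^c}\,z-1_E\,\ur\to0\quad\text{in }L^2 .
\]
Together with Section~\ref{SS:rad}, this proves Theorem~\ref{T1}.\qed

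\section{Proof of Theorem~\ref{T2}}\label{S:T2}

For $d=3$ and $\gamma=1$ we have $\theta=\frac16>0$. So Sections~\ref{SS:pot}--\ref{SS:avoid} and the observation \eqref{pin} are available, and only the count changes.

Let $Q$ be a dyadic cube of side $r\ge r_0$ that does not meet $\Omega(t)$. By hypothesis, $m_Q(t)\lesssim r^3t^{-8/3}$. If $r>r_0$, then \eqref{dense} fails for large $t$. If $r=r_0$, then $m_Q(t)\lesssim t^{-7/6+3\eps}$, whereas $\m(t)\ge t^{-3/4-3\eps/2}$ by \eqref{m}. In neither case is $Q$ heavy. Therefore $H(t)$ lies within $O(t^{2/3+\eps})$ of the points $0,c_1(t),\dots,c_N(t)$.

Take $\ell=T^{2/3+\eps}$. Since the curves are Lipschitz, $H$ meets $O(1)$ of the $\ell$-cells over each time interval. By \eqref{pin}, the $R(T)$-neighborhood $E(T)$ of $\Sigma(T)$ satisfies
\[
|E(T)|\lessapprox(T/\ell)^2\ell^3\lessapprox T^{8/3}.
\]
As $\sigma>\frac43$, for small $\eps$ we get
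\[
\|u(T)\|^2_{L^2(E(T)\setminus\Omega(T))}\lesssim T^{\frac83-2\sigma+O(\eps)}\to0 .
\]
By \eqref{thin}, the norm of $\ur(T)$ on $E(T)\cup\Omega(T)$ also tends to zero. Outside this set, $u(T)-\ur(T)\to0$ in $L^2$ by Proposition~\ref{P:secant}. Hence $u=1_\Omega u+\ur+o(1)$ in $L^2$, and Section~\ref{SS:rad} gives the phase \eqref{dollard}.\qed

\end{document}
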